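\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Attainability of the Bounds for Polarization Tensors]{Attainability of the Hashin--Shtrikman Bounds for Polarization Tensors by Star-Shaped Inclusions with an Application to Size Estimates}
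\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polarization tensor, Hashin--Shtrikman bounds, thin inclusions, attainability, size estimates}
\subjclass[2020]{Primary 35R30; Secondary 35B27, 35C20, 74Q20}

\begin{abstract}
In this paper, we determine which matrices are polarization tensors of simply connected conductivity inclusions, in every dimension $d\ge2$ and for every ordered pair of anisotropic conductivities. Each matrix in the interior of the Hashin--Shtrikman region is attained exactly by a star-shaped domain with real analytic boundary, while the only attained boundary points are the tensors of ellipsoids. This proves the attainability observed numerically in the plane by Ammari, Capdeboscq, Kang, Kim and Lim. We also show that convex inclusions do not suffice, give a counterpart for elasticity and for higher order equations, and find the exact range of volumes compatible with a measured tensor.
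\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we solve the \emph{attainability problem} for the polarization tensor of a simply connected inclusion. Let $D\subset\R^d$ have conductivity $k>0$, $k\neq1$, in a background of conductivity one. For $e\in\R^d$, let $u$ solve
\begin{equation*}
\nabla\cdot\big((1+(k-1)\chi_D)\nabla u\big)=0\quad\text{in }\R^d,\qquad \nabla u-e\in L^2(\R^d;\R^d).
\end{equation*}
The polarization tensor per unit volume is the symmetric matrix given by
\begin{equation}\label{eq:m}
m(D)e=\frac1{|D|}\int_D\nabla u\,dx.
\end{equation}
To leading order, a small copy of $D$ affects boundary voltages only through the product $|D|\,m(D)$, and $m(D)$ also determines the effective conductivity of a dilute suspension (see \cite{AK} for both topics). It is therefore natural to ask which matrices can occur.

The eigenvalues $m_i$ of $m(D)$ lie between $1$ and $1/k$ and obey the Hashin--Shtrikman bounds
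\begin{equation}\label{eq:HS}
\sum_{i=1}^d m_i\le d-1+\frac1k,\qquad \sum_{i=1}^d\frac1{m_i}\le d-1+k,
\end{equation}
due to Lipton \cite{Lip} and to Capdeboscq and Vogelius \cite{CV03,CV06}. They are called the upper and the lower bound, respectively. They are optimal, because coated ellipsoids and their limits fill the region they define \cite{CV03}. Such inclusions, however, enclose a core of background material. Whether the region can be filled by solid, simply connected inclusions was investigated by Ammari, Capdeboscq, Kang, Kim and Lim \cite{ACKKL}, who gave numerical evidence for a positive answer when $d=2$. On the analytical side, Capdeboscq and Kang \cite{CK} showed that thick domains stay away from the upper bound. Kang and Milton \cite{KM} and Liu \cite{Liu} characterized ellipsoids by the uniformity of the interior field, which amounts to equality in the lower bound. To our knowledge, the attainability observed in \cite{ACKKL} has not been proved, either in the plane or in higher dimensions.

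We give a complete answer. Precisely, a symmetric positive definite matrix is the tensor \eqref{eq:m} of some set of finite positive measure if and only if
\begin{equation}\label{eq:answer}
(k-1)(1-m_i)>0\ \text{ for all } i,\qquad \sum_{i=1}^d m_i< d-1+\frac1k,\qquad \sum_{i=1}^d\frac1{m_i}\le d-1+k.
\end{equation}
In that case it is the tensor of a domain of the form
\begin{equation}\label{eq:shape}
D=\{0\}\cup\Big\{x\ne0:\ \sum_{i=0}^N q_i(x)^{-p}>1\Big\},
\end{equation}
where the $q_i$ are positive definite quadratic forms and $p$ is a positive integer. The boundary of \eqref{eq:shape} is the radial graph of the positive real analytic function $(\sum_i q_i^{-p})^{1/(2p)}$ over the unit sphere, so $D$ is star-shaped and diffeomorphic to a ball. Theorem \ref{th:main} states this result for anisotropic conductivities whose difference is definite. Star-shapedness cannot be strengthened to convexity (Proposition \ref{pr:convex}).

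The basic idea is to pass thin plates through the center of an ellipsoid. As the plates become thinner at fixed volume, they cease to interact with each other and with the ellipsoid, although they all intersect. The tensor of the union then tends to a convex combination of explicit tensors. The convergence is locally uniform in the weights, and Brouwer's fixed point theorem turns it into an equality at positive thickness. Cross-like shapes were already used in the computations of \cite{ACKKL}. The limiting tensor of a single thin inclusion is known from \cite{BFV,CV06} for conductivity, from \cite{BBFM} for plane elasticity, and from \cite{ABSM} for planar equations of higher order.

The asymptotic analysis does not use the scalar structure. For elasticity and for higher order equations no explicit analogue of \eqref{eq:answer} is available in general. We prove nevertheless that the closure of the set of all polarization tensors is convex, and that each point of its relative interior is attained by a smooth inclusion diffeomorphic to a ball (Theorem \ref{th:systems}).

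The paper is organized as follows. Section \ref{sec:notation} fixes the setting. In Section \ref{sec:asym} we study unions of thin or distant inclusions. In Section \ref{sec:bounds} we derive the bounds in a form that identifies the cases of equality. The main results are proved in Section \ref{sec:main} and applied to size estimates in Section \ref{sec:size}. The facts on ellipsoids that we need are proved in the Appendix.

\section{Notation and main assumptions}\label{sec:notation}

Throughout, $d\ge2$.

\begin{description}
\item[Sets] $\cD$ is the class of measurable sets $D\subset\R^d$ with $0<|D|<\infty$. Convergence and continuity in $\cD$ refer to the measure $|D\triangle D'|$ of the symmetric difference. $B_r$ is the open ball of radius $r$ centered at the origin. A \emph{smooth cell} is the image of a ball under a $C^\infty$ diffeomorphism of $\R^d$.
\item[Functions] $\norm{\cdot}$ is the norm of $L^2(\R^d)$ and $\hat f$ is the unitary Fourier transform. For $D\in\cD$ we use the probability measure $d\nu_D=|D|^{-1}|\hat\chi_D(\xi)|^2d\xi$.
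\item[Weights] $\Lambda$ is the set of all $\lambda=(\lambda_0,\dots,\lambda_N)$ with $\lambda_i>0$ and $\sum_i\lambda_i=1$.
\end{description}
Inequalities between symmetric tensors are meant in the sense of quadratic forms.

\begin{assumption}[Fields]\label{as:fields}
$\E$ is a finite dimensional Euclidean space. For each $\xi\in\R^d\setminus\{0\}$ a subspace $\E(\xi)$ is given, whose orthogonal projection depends continuously on $\xi$, and $\E(t\xi)=\E(\xi)$ for all $t\neq0$.
\end{assumption}

We denote by $\cE$ the closed subspace of those $w\in L^2(\R^d;\E)$ for which $\hat w(\xi)\in\E(\xi)+i\E(\xi)$ almost everywhere, and by $\Pi$ the orthogonal projection onto $\cE$. The main examples are:
\begin{enumerate}[(i)]
\item \emph{conductivity}: $\E=\R^d$ and $\E(\xi)=\R\xi$, so that $\cE$ consists of gradients;
\item \emph{elasticity}: $\E$ is the space of symmetric matrices and $\E(\xi)=\{a\otimes\xi+\xi\otimes a:a\in\R^d\}$;
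\item \emph{equations of order $2\ell$}: $\E$ is the space of symmetric tensors of order $\ell$ and $\E(\xi)=\R\,\xi^{\otimes\ell}$.
\end{enumerate}

\begin{assumption}[Materials]\label{as:mat}
The background tensor $A_0$ and the inclusion tensor $A_1$ are symmetric and positive definite on $\E$. We write $K=A_1-A_0$ and $A_D=A_0+\chi_DK$.
\end{assumption}

For $j=0,1$ and $f\in\E$, let $\Gamma_j(\xi)f$ be the unique $z\in\E(\xi)$ with $A_jz-f\perp\E(\xi)$. The symbol $\Gamma_j(\xi)$ is symmetric, bounded, continuous, even and homogeneous of degree zero. The corresponding Fourier multiplier $\Gamma_j$ maps $f\in L^2$ to the unique $z\in\cE$ with $\Pi(A_jz-f)=0$.

\begin{definition}\label{de:M}
For $D\in\cD$ and $e\in\E$, the corrector $w_D=w_D(e)$ is the minimizer over $\cE$ of
\begin{equation}\label{eq:J}
J_D(w)=\int_{\R^d}A_Dw\cdot w\,dx+2\int_DKe\cdot w\,dx.
\end{equation}
The polarization tensor of $D$ is given by
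\begin{equation*}
M(D)e=\frac1{|D|}\int_DK(e+w_D)\,dx.
\end{equation*}
\end{definition}

By the Lax--Milgram theorem, $w_D$ is the unique solution in $\cE$ of
\begin{equation}\label{eq:EL}
\Pi(A_Dw_D+\chi_DKe)=0.
\end{equation}
Testing \eqref{eq:EL} with correctors shows that $M(D)$ is symmetric and that
\begin{equation}\label{eq:energy}
|D|\,(K-M(D))e\cdot e=-\min_{\cE}J_D.
\end{equation}
Since $w_{a+tD}(x)=w_D((x-a)/t)$, the tensor is invariant under translations and dilations. In the setting of the Introduction, $M(D)=(k-1)m(D)$.

The letter $C$ denotes constants that may change from line to line and do not depend on the parameters being sent to a limit.

\section{Asymptotic analysis}\label{sec:asym}

In this section only Assumptions \ref{as:fields} and \ref{as:mat} are used, and $e\in\E$ is a fixed unit vector. The estimates rest on the following consequence of \eqref{eq:EL} and of the coercivity of $A_D$:
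\begin{equation}\label{eq:res}
\norm{w_D-z}\le C\norm{\Pi(A_Dz+\chi_DKe)}\qquad\text{for all }z\in\cE.
\end{equation}
Here $C$ depends only on $A_0$ and $A_1$.

\begin{lemma}\label{le:cont}
The maps $D\mapsto w_D\in L^2$ and $D\mapsto M(D)$ are continuous on $\cD$.
\end{lemma}

\begin{proof}
Let $D_j\to D$. We apply \eqref{eq:res} to the set $D_j$ with $z=w_D$ and subtract \eqref{eq:EL}. This gives
\[
\norm{w_{D_j}-w_D}\le C\norm{(\chi_{D_j}-\chi_D)(e+w_D)},
\]
which tends to zero by the absolute continuity of the integral. The convergence of $M(D_j)$ follows from Definition \ref{de:M}.
\end{proof}

Next we compare a union with its pieces, which are allowed to overlap.

\begin{lemma}\label{le:super}
Let $D=D_0\cup\dots\cup D_N$ with $D_i\in\cD$, and set
\[
\delta=\sum_{i<j}|D_i\cap D_j|^{1/2}+\sum_i\norm{w_{D_i}}_{L^2(D\setminus D_i)}.
\]
Then
\[
\Big|\,|D|\,M(D)e-\sum_i|D_i|\,M(D_i)e\,\Big|\le C|D|^{1/2}\delta.
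\]
\end{lemma}

\begin{proof}
Let $z=\sum_iw_{D_i}$ and
\[
r=\chi_D(e+z)-\sum_i\chi_{D_i}(e+w_{D_i})
=\Big(\chi_D-\sum_i\chi_{D_i}\Big)e+\sum_i\chi_{D\setminus D_i}w_{D_i}.
\]
The field $r$ vanishes outside $D$. Since $0\le\sum_i\chi_{D_i}-\chi_D\le\sum_{i<j}\chi_{D_i\cap D_j}$, we have $\norm r\le\delta$. Moreover,
\[
A_Dz+\chi_DKe=\sum_i\big(A_{D_i}w_{D_i}+\chi_{D_i}Ke\big)+Kr,
\]
so \eqref{eq:EL} and \eqref{eq:res} yield $\norm{w_D-z}\le C\delta$. The difference to be estimated equals $\int_DK(w_D-z+r)\,dx$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection*{Thin plates}
Let $B$ be the centered ball of unit volume. For a unit vector $n$ and $0<\ve<1$ we define
\[
P_\ve(n)=L_\ve B,\qquad L_\ve=\ve^{d-1}n\otimes n+\ve^{-1}(I-n\otimes n).
\]
This is a flat ellipsoid of unit volume with normal $n$. The next lemma is the thin inclusion formula of \cite{BFV,CV06,BBFM,ABSM}, in the form needed here.

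\begin{lemma}\label{le:thin}
As $\ve\to0$, we have $\norm{w_{P_\ve(n)}}_{L^2(\R^d\setminus P_\ve(n))}\to0$ and
\begin{equation}\label{eq:Mn}
M(P_\ve(n))\to M_n:=K-K\Gamma_1(n)K.
\end{equation}
\end{lemma}

\begin{proof}
Write $P=P_\ve(n)$ and $z=-\Gamma_1(\chi_PKe)\in\cE$. Since $\hat\chi_P(\xi)=\hat\chi_B(L_\ve\xi)$, Plancherel's theorem gives
\[
\norm{z+\chi_P\Gamma_1(n)Ke}^2=\int\big|\big(\Gamma_1(L_\ve^{-1}\eta)-\Gamma_1(n)\big)Ke\big|^2d\nu_B(\eta).
\]
We have $\ve^{d-1}L_\ve^{-1}\eta\to(\eta\cdot n)n$, so the integral tends to zero by dominated convergence. In particular $\norm{(1-\chi_P)z}\to0$. By the definition of $\Gamma_1$,
\[
\Pi(A_Pz+\chi_PKe)=-\Pi\big((1-\chi_P)Kz\big),
\]
and \eqref{eq:res} gives $\norm{w_P-z}\to0$. Hence $\norm{w_P+\chi_P\Gamma_1(n)Ke}\to0$, which implies both assertions.
\end{proof}

\begin{proposition}\label{pr:plates}
Let $E\in\cD$ have unit volume, and let $n_1,\dots,n_N$ be pairwise non-parallel unit vectors. For $\lambda\in\Lambda$ put
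\begin{equation}\label{eq:Deps}
D_\ve(\lambda)=\lambda_0^{1/d}E\ \cup\ \bigcup_{i=1}^N\lambda_i^{1/d}P_\ve(n_i).
\end{equation}
Then, uniformly on compact subsets of $\Lambda$,
\[
M(D_\ve(\lambda))\to\lambda_0M(E)+\sum_{i=1}^N\lambda_iM_{n_i}\qquad\text{as }\ve\to0.
\]
\end{proposition}

\begin{proof}
It suffices to consider a sequence along which $\ve\to0$ and $\lambda$ converges in $\Lambda$. Let $D_0,\dots,D_N$ be the pieces in \eqref{eq:Deps}. We show that $\delta\to0$ in Lemma \ref{le:super}.

For $i\ge1$ the set $D_i$ lies in $\{|x\cdot n_i|\le C\ve^{d-1},\ |x|\le C\ve^{-1}\}$. As the normals are not parallel,
\[
|D_i\cap D_j|\le C\ve^{2(d-1)}\ve^{-(d-2)}=C\ve^d,\qquad 1\le i<j\le N.
\]
Also $|D_i\cap B_r|\to0$ for each fixed $r$ and $i\ge1$, and therefore $\norm f_{L^2(D_i)}\to0$ for each fixed $f\in L^2(\R^d)$. The functions $\chi_{D_0}$ and $w_{D_0}$ converge in $L^2$ by Lemma \ref{le:cont}. It follows that
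\[
|D_0\cap D_i|\to0,\qquad\norm{w_{D_0}}_{L^2(D_i)}\to0,\qquad i\ge1.
\]
The remaining terms of $\delta$ tend to zero by Lemma \ref{le:thin} and scaling. Finally, $|D_i|=\lambda_i$ and $|D_\ve(\lambda)|\to1$, so the assertion follows from Lemma \ref{le:super} and \eqref{eq:Mn}.
\end{proof}

\subsection*{Distant inclusions}

\begin{proposition}\label{pr:far}
Let $E_0,\dots,E_N\subset B_r$ have unit volume. For $L>4r$ put $x_i=(iL,0,\dots,0)$ and
\begin{equation}\label{eq:UL}
U_L(\lambda)=\bigcup_{i=0}^N\big(x_i+\lambda_i^{1/d}E_i\big).
\end{equation}
Then $M(U_L(\lambda))\to\sum_i\lambda_iM(E_i)$ as $L\to\infty$, uniformly on $\Lambda$.
\end{proposition}

\begin{proof}
The pieces are disjoint and have total volume one. By scaling, and since $\lambda_i\le1$, the number $\delta$ in Lemma \ref{le:super} is at most $\sum_i\norm{w_{E_i}}_{L^2(\R^d\setminus B_{L-r})}$. This tends to zero.
\end{proof}

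\section{Bounds and properties of the conductivity tensor}\label{sec:bounds}

We now specialize the setting.

\begin{assumption}[Ordered conductors]\label{as:cond}
We have $\E=\R^d$ and $\E(\xi)=\R\xi$, and $K$ is definite. We denote by $s\in\{1,-1\}$ the sign for which $sK>0$.
\end{assumption}

In this case $\Gamma_j(\xi)=\xi\otimes\xi/(A_j\xi\cdot\xi)$. We introduce the matrices
\[
S_j(D)=\int\Gamma_j(\xi)\,d\nu_D(\xi),\qquad\text{so that}\qquad \int_D\Gamma_j(\chi_Df)\,dx=|D|\,S_j(D)f
\]
for $f\in\R^d$. They satisfy $\tr(A_jS_j(D))=1$, and they are positive definite because $\nu_D$ is absolutely continuous.

For a symmetric matrix $M$ we put
\[
R(M)=K^{-1}(K-M)K^{-1}.
\]
This is an affine change of variables, and $R(M_n)=\Gamma_1(n)$. The \emph{interior}, the \emph{lower face} and the \emph{upper face} of the Hashin--Shtrikman region are the following sets of symmetric matrices:
\begin{align*}
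\cI&=\big\{M:\ sM>0,\ \ R(M)>0,\ \ s\tr\big(A_0(M^{-1}-K^{-1})\big)<s<s\tr\big(A_1R(M)\big)\big\},\\
\cL&=\big\{(K^{-1}+S)^{-1}:\ S>0,\ \ \tr(A_0S)=1\big\},\\
\cU&=\big\{M:\ R(M)>0,\ \ \tr\big(A_1R(M)\big)=1\big\}.
\end{align*}
The inverse in the definition of $\cL$ exists, because for some $c>0$
\begin{equation}\label{eq:pos}
s(K^{-1}+S)\ge cI\qquad\text{whenever }0\le S\le A_0^{-1}.
\end{equation}
This is clear for $s=1$. For $s=-1$ it follows from $-K^{-1}=(A_0-A_1)^{-1}>A_0^{-1}$.

We use the following classical facts. See the Appendix for references and proofs.

\begin{lemma}\label{le:ell}
Under Assumption \ref{as:cond}:
\begin{enumerate}[(i)]
\item if $E$ is an ellipsoid, then $\Gamma_0(\chi_Ef)$ is constant in $E$ for every $f\in\R^d$;
\item every $S>0$ with $\tr(A_0S)=1$ equals $S_0(E)$ for some ellipsoid $E$;
\item a bounded connected open set with the property in {\rm(i)} is an ellipsoid up to a null set.
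\end{enumerate}
\end{lemma}

The non-strict inequalities in the next proposition are known, and we derive them by the usual Hashin--Shtrikman variational argument (see \cite{Lip,CV03,Mil}, and \cite{Gra} for anisotropic composites). What matters for us is which of them can be equalities.

\begin{proposition}\label{pr:bounds}
Under Assumption \ref{as:cond}, $M(D)\in\cI\cup\cL$ for every $D\in\cD$. The set $\cL$ consists exactly of the tensors of ellipsoids. If $D$ is bounded, open and connected and $M(D)\in\cL$, then $D$ is an ellipsoid up to a null set.
\end{proposition}

\begin{proof}
We write $M=M(D)$, $R=R(M)$ and $S_j=S_j(D)$.

\emph{The lower bound.} Let $\pi=\chi_DK(e+w_D)$. By \eqref{eq:EL}, $w_D=-\Gamma_0\pi$, and hence
\[
H\pi=s\chi_De,\qquad H:=s(K^{-1}+\chi_D\Gamma_0\chi_D).
\]
Since $0\le\Gamma_0(\xi)\le A_0^{-1}$, the operator $H$ is symmetric and coercive on $L^2(D;\R^d)$ by \eqref{eq:pos}. Therefore
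\[
s|D|\,Me\cdot e=\max_{g\in L^2(D;\R^d)}\int_D\big(2e\cdot g-Hg\cdot g\big)\,dx,
\]
and $g=s\pi$ is the only maximizer. Restricting to constant $g$ gives
\[
sM\ge\big(s(K^{-1}+S_0)\big)^{-1}>0,\qquad\text{and so}\qquad s(M^{-1}-K^{-1})\le sS_0.
\]
Taking the trace against $A_0$, we obtain
\begin{equation}\label{eq:lower}
s\tr\big(A_0(M^{-1}-K^{-1})\big)\le s.
\end{equation}
Equality holds if and only if $M=(K^{-1}+S_0)^{-1}$, that is, if and only if $\pi$ is constant in $D$ for every $e$. In that case $\pi=\chi_DMe$, and since $M$ is invertible, $\Gamma_0(\chi_Df)$ is constant in $D$ for every $f$. Conversely, if the latter property holds, then $H$ maps the constants bijectively onto themselves and $\pi$ is constant.

Equality in \eqref{eq:lower} is thus equivalent both to $M\in\cL$ and to the property in Lemma \ref{le:ell}(i). The assertions on ellipsoids now follow from that lemma.

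\emph{The upper bound.} Let $e\neq0$ and $f=Ke$. We compare \eqref{eq:J} with
\[
J^1(w)=\int_{\R^d}A_1w\cdot w\,dx+2\int_Df\cdot w\,dx=J_D(w)+\int_{\R^d\setminus D}Kw\cdot w\,dx.
\]
The unique minimizer of $J^1$ over $\cE$ is $z=-\Gamma_1(\chi_Df)$, and $J^1(z)=-|D|\,S_1f\cdot f$.

We claim that $z$ does not vanish almost everywhere outside $D$. Otherwise $z\in L^1$, because $|D|<\infty$, and so $\hat z(\xi)=-\hat\chi_D(\xi)\Gamma_1(\xi)f$ extends continuously to $\xi=0$. As $\hat\chi_D(0)\neq0$, the homogeneous function $\Gamma_1(\xi)f$ would be constant. But it vanishes for $\xi\perp f$ and not for $\xi=f$.

If $s=1$, the claim gives $\min J_D\le J_D(z)<J^1(z)$. If $s=-1$, then
\[
\min J_D=J_D(w_D)\ge J^1(w_D)\ge J^1(z),
\]
and equality throughout would mean that $w_D=z$ vanishes outside $D$. In both cases $s(J^1(z)-\min J_D)>0$. By \eqref{eq:energy} we have $\min J_D=-|D|\,Rf\cdot f$, whence
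\begin{equation}\label{eq:upper}
s(R-S_1)>0,\qquad\text{and so}\qquad s\tr(A_1R)>s.
\end{equation}
Finally, $\int_Df\cdot z\,dx=-|D|\,S_1f\cdot f<0$, so $J_D(tz)<0$ for small $t>0$. This proves $R>0$.
\end{proof}

The next lemma places each point of $\cI$ in the interior of a polytope whose vertices come from plates and from a single ellipsoid. Having only one thick piece is what allows all pieces to share a center.

\begin{lemma}\label{le:decomp}
Let $M\in\cI$. There are an ellipsoid $E$, pairwise non-parallel unit vectors $n_1,\dots,n_N$ and weights $\lambda^0\in\Lambda$ such that
\[
M=\lambda^0_0M(E)+\sum_{i=1}^N\lambda^0_iM_{n_i},
\]
and $M(E),M_{n_1},\dots,M_{n_N}$ affinely span the space of symmetric matrices.
\end{lemma}

\begin{proof}
Let $R=R(M)$ and consider the ray $M^t=K-tKRK$, $t>0$, so that $M^1=M$. Let $(0,t_*)$ be the interval on which $t^{-1}R^{-1}-K>0$. On this interval
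\[
M^t=(K^{-1}+S^t)^{-1},\qquad S^t:=(t^{-1}R^{-1}-K)^{-1}>0,
\]
by the identity $(K^{-1}+S)^{-1}=K-K(S^{-1}+K)^{-1}K$. The function $h(t)=\tr(A_0S^t)$ is continuous and tends to zero as $t\to0$.

If $s=1$, then $M>0$ means $R^{-1}>K$. Hence $1<t_*<\infty$, and $h(t)\to\infty$ as $t\to t_*$, while $h(1)<1$. If $s=-1$, then $t_*=\infty$ and $h(1)>1$. In both cases there is $t_0$ with $h(t_0)=1$ and $s(t_0-1)>0$. Thus $M^{t_0}\in\cL$, and $M^{t_0}=M(E)$ for an ellipsoid $E$.

On the other hand, $t_1=1/\tr(A_1R)$ satisfies $s(1-t_1)>0$ and $M^{t_1}\in\cU$. Hence $M$ lies in the open segment with end points $M(E)$ and $M^{t_1}$.

It remains to decompose $M^{t_1}$. Choose finitely many unit vectors $n$ for which the matrices $n\otimes n$ span all symmetric matrices. Subtract a small positive multiple of their sum from $t_1R>0$, and diagonalize the positive definite remainder. After collecting parallel vectors, we obtain
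\[
t_1R=\sum_{i=1}^N\theta_i\Gamma_1(n_i),\qquad\theta_i>0,
\]
where the $\Gamma_1(n_i)$ linearly span the symmetric matrices. They all lie in the hyperplane $\{X:\tr(A_1X)=1\}$, so they span it affinely, and $\sum_i\theta_i=1$. Consequently $M^{t_1}=\sum_i\theta_iM_{n_i}$. Since $R(M(E))=t_0R$ lies outside this hyperplane, the last assertion also follows.
\end{proof}

\section{Attainable tensors}\label{sec:main}

We first record how a uniform approximation yields an exact equality. This step requires only Assumptions \ref{as:fields} and \ref{as:mat}.

\begin{lemma}\label{le:brouwer}
Let $X$ be an affine space of tensors containing $M(D)$ for every $D\in\cD$. Suppose that $T_0,\dots,T_N$ affinely span $X$ and that $M=\sum_i\lambda_i^0T_i$ with $\lambda^0\in\Lambda$. Then there are a compact set $\Lambda'\subset\Lambda$ and $\rho>0$ with the following property. If $\lambda\mapsto D(\lambda)\in\cD$ is continuous on $\Lambda'$ and
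\begin{equation}\label{eq:close}
\Big|M(D(\lambda))-\sum_i\lambda_iT_i\Big|\le\rho\qquad\text{for all }\lambda\in\Lambda',
\end{equation}
then $M(D(\lambda))=M$ for some $\lambda\in\Lambda'$.
\end{lemma}

\begin{proof}
The affine map $\lambda\mapsto\sum_i\lambda_iT_i$ sends the hyperplane $\sum_i\lambda_i=1$ onto $X$. Let $T\mapsto\lambda(T)$ be an affine right inverse with $\lambda(M)=\lambda^0$. Choose $\rho$ so small that the closed ball $Z\subset X$ with center $M$ and radius $\rho$ is mapped into $\Lambda$, and put $\Lambda'=\lambda(Z)$. By \eqref{eq:close} and Lemma \ref{le:cont},
\[
T\longmapsto M+T-M\big(D(\lambda(T))\big)
\]
maps $Z$ continuously into itself. Brouwer's theorem provides a fixed point $T$, and then $M(D(\lambda(T)))=M$.
\end{proof}

\subsection*{Main result on star-shaped inclusions}

\begin{theorem}\label{th:main}
Let $d\ge2$, and let $A_0$, $A_1$ be symmetric positive definite conductivity matrices whose difference is definite. Then
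\[
\boxed{\ \{M(D):D\in\cD\}=\{M(D):D\text{ is of the form \eqref{eq:shape}}\}=\cI\cup\cL.\ }
\]
In particular, every conductivity polarization tensor is the tensor of a bounded star-shaped domain with real analytic boundary.
\end{theorem}

\begin{proof}
Centered ellipsoids are of the form \eqref{eq:shape}. By Proposition \ref{pr:bounds} it is therefore enough to attain a given $M\in\cI$.

Take $E$, $n_i$ and $\lambda^0$ from Lemma \ref{le:decomp}, with $E$ centered at the origin and of unit volume. Let $\Lambda'$ and $\rho$ be given by Lemma \ref{le:brouwer} for the space $X$ of all symmetric matrices, with $T_0=M(E)$ and $T_i=M_{n_i}$. By Proposition \ref{pr:plates} we can fix $\ve>0$ such that
\begin{equation}\label{eq:half}
\Big|M(D_\ve(\lambda))-\sum_i\lambda_iT_i\Big|\le\frac\rho2\qquad\text{for all }\lambda\in\Lambda'.
\end{equation}

The pieces of $D_\ve(\lambda)$ are centered ellipsoids $\{q_i<1\}$, and the forms $q_i$ depend continuously on $\lambda$. Let $D_{\ve,p}(\lambda)$ be the domain \eqref{eq:shape} built from these forms. Its radial function, and hence the set itself, depends continuously on $\lambda$. Moreover,
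\[
D_\ve(\lambda)\subset D_{\ve,p}(\lambda)\subset(N+1)^{1/(2p)}D_\ve(\lambda),
\]
since $\sum_iq_i(x)^{-p}>1$ implies $\min_iq_i(x)<(N+1)^{1/p}$. It follows that
\[
|D_{\ve,p}(\lambda)\triangle D_\ve(\lambda)|\le(N+1)^{d/(2p)}-1.
\]
The family $\{D_\ve(\lambda):\lambda\in\Lambda'\}$ is compact in $\cD$. Hence Lemma \ref{le:cont} shows that $M(D_{\ve,p}(\lambda))\to M(D_\ve(\lambda))$ uniformly on $\Lambda'$ as $p\to\infty$. By \eqref{eq:half}, the family $D_{\ve,p}(\lambda)$ satisfies \eqref{eq:close} for large $p$, and Lemma \ref{le:brouwer} gives $\lambda$ with $M(D_{\ve,p}(\lambda))=M$.
\end{proof}

\begin{remark}\label{re:iso}
Let $A_0=I$, $A_1=kI$ and $M=(k-1)m$. Then
\[
R(M)=\frac{I-m}{k-1},\qquad M^{-1}-K^{-1}=\frac{m^{-1}-I}{k-1}.
\]
Hence $M\in\cI$ if and only if $m>0$ and \eqref{eq:answer} holds with the last inequality strict. Likewise, $M\in\cL$ if and only if $m>0$ and \eqref{eq:answer} holds with equality there; the strict upper bound on $\cL$ follows from \eqref{eq:upper} applied to ellipsoids. This is the statement made in the Introduction.
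\end{remark}

\subsection*{Convex inclusions}

\begin{proposition}\label{pr:convex}
Under Assumption \ref{as:cond}, every $U\in\cU$ has a neighborhood that contains no tensor of a bounded convex domain. Every such neighborhood meets $\cI$.
\end{proposition}

\begin{proof}
Suppose that $M(D_j)\to U$ for bounded convex domains $D_j$. By \eqref{eq:upper}, the matrices $s\big(R(M(D_j))-S_1(D_j)\big)$ are positive definite, and their traces against $A_1$ tend to zero. Hence
\begin{equation}\label{eq:nondeg}
S_1(D_j)\to R(U)>0.
\end{equation}

By John's theorem, after a translation and a dilation we can write $D_j=F_jC_j$, where $C_j$ is convex, $B_1\subset C_j\subset B_d$, and $F_j$ is symmetric with smallest eigenvalue one. Let $\tau_j$ be the largest eigenvalue of $F_j$. Let $a_j$ and $b_j$ be unit eigenvectors for the eigenvalues $\tau_j$ and $1$. By Blaschke's selection theorem we may assume that $C_j$ converges in $\cD$, and also that $b_j$ converges. The densities of $\nu_{C_j}$ then converge in $L^1$. The substitution $\xi=F_j^{-1}\eta$ gives
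\[
S_1(D_j)a_j\cdot a_j\le C\int\min\Big\{1,\frac{|\eta|^2}{\tau_j^2(b_j\cdot\eta)^2}\Big\}\,d\nu_{C_j}(\eta).
\]
If $\tau_j\to\infty$ along a subsequence, the right-hand side tends to zero, contrary to \eqref{eq:nondeg}. So the $F_j$ are bounded, and a subsequence of $D_j$ converges in $\cD$ to a set $D$. By Lemma \ref{le:cont}, $M(D)=U$, which contradicts \eqref{eq:upper}.

For the second assertion, diagonalizing $R(U)$ shows that $U$ is a convex combination, with positive weights, of the tensors $M_n$ of $d$ orthogonal plates. By Proposition \ref{pr:plates} with small $\lambda_0$, the matrix $U$ is a limit of points of $\cI\cup\cL$. Those in the given neighborhood are not in $\cL$, because ellipsoids are convex.
\end{proof}

\subsection*{Elasticity and higher order equations}
We return to Assumptions \ref{as:fields} and \ref{as:mat}, with no sign condition on $K$. We need an elementary approximation result.

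\begin{lemma}\label{le:cells}
Smooth cells are dense in $\cD$.
\end{lemma}

\begin{proof}
By Vitali's covering theorem it suffices to approximate a finite union $V$ of disjoint closed balls. Choose orthogonal coordinates $(x_1,x')$ in which the centers have distinct first coordinates. Shrink each ball radially, by a diffeomorphism supported close to that ball, until the projections on the $x_1$-axis are disjoint. Then move the centers to this axis by a map $(x_1,x')\mapsto(x_1,x'-\gamma(x_1))$, where $\gamma$ is smooth and constant on each projection. We obtain a diffeomorphism $\Psi$ of $\R^d$ such that, up to a null set,
\[
\Psi(V)=\{|x'|<r(x_1)\},
\]
where $r\ge0$ is continuous and has compact support in some interval $(-b,b)$.

Let $g_j$ be smooth positive functions on $\R$ that converge to $r(x_1)/\sqrt{b^2-x_1^2}$ uniformly on $(-b,b)$. The image of $B_b$ under the diffeomorphism $(x_1,x')\mapsto(x_1,g_j(x_1)x')$ is a smooth cell. These cells stay in a bounded set and converge to $\Psi(V)$ in $\cD$. Their preimages under $\Psi$ are smooth cells converging to $V$.
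\end{proof}

\begin{theorem}\label{th:systems}
Under Assumptions \ref{as:fields} and \ref{as:mat}, the closure $\cG$ of $\{M(D):D\in\cD\}$ is compact and convex. Every point of the relative interior of $\cG$ is the polarization tensor of a smooth cell.
\end{theorem}

\begin{proof}
Taking $z=0$ in \eqref{eq:res} gives $\norm{w_D}\le C|D|^{1/2}$, so $\cG$ is bounded. By Lemma \ref{le:cont} and scaling, the tensors of bounded sets of unit volume are dense in $\cG$. Convexity then follows from Proposition \ref{pr:far}.

Let $X$ be the affine hull of $\cG$ and let $M$ be a relative interior point. Take a simplex in $\cG$ of full dimension in $X$ with barycenter $M$. After a small perturbation of its vertices, we find bounded sets $E_0,\dots,E_N\subset B_r$ of unit volume and $\lambda^0\in\Lambda$ such that the tensors $T_i=M(E_i)$ affinely span $X$ and $M=\sum_i\lambda_i^0T_i$. Let $\Lambda'$ and $\rho$ be as in Lemma \ref{le:brouwer}. By Proposition \ref{pr:far} we can fix $L>4r$ such that the sets \eqref{eq:UL} satisfy
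\begin{equation}\label{eq:half2}
\Big|M(U_L(\lambda))-\sum_i\lambda_iT_i\Big|\le\frac\rho2\qquad\text{for all }\lambda\in\Lambda'.
\end{equation}

Choose $\zeta\in C_c^\infty(B_{2r})$ with $\zeta=1$ on $B_r$. The vector fields $\zeta(x-x_i)(x-x_i)$ have disjoint supports. Let $\Phi_\lambda$ be the composition of their flows at the respective times $d^{-1}\log(\lambda_i/\lambda_i^0)$. This diffeomorphism of $\R^d$ depends smoothly on $\lambda$, its Jacobian is bounded uniformly for $\lambda\in\Lambda'$, and
\[
\Phi_\lambda\big(U_L(\lambda^0)\big)=U_L(\lambda).
\]
By Lemma \ref{le:cells} there are smooth cells $V_j\to U_L(\lambda^0)$. The sets $\Phi_\lambda(V_j)$ are smooth cells, they depend continuously on $\lambda$, and
\[
|\Phi_\lambda(V_j)\triangle U_L(\lambda)|\le C\,|V_j\triangle U_L(\lambda^0)|\qquad\text{for all }\lambda\in\Lambda'.
\]
By Lemma \ref{le:cont}, compactness and \eqref{eq:half2}, the family $\Phi_\lambda(V_j)$ satisfies \eqref{eq:close} for large $j$. Lemma \ref{le:brouwer} concludes the proof.
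\end{proof}

\begin{remark}
Both tensors $A_0$ and $A_1$ are assumed finite and positive definite, and this is used in \eqref{eq:res}. Theorem \ref{th:systems} makes no claim about cavities or rigid inclusions. For plane cavities under shear, the results of \cite{CGMS} indicate that connectedness does restrict the attainable tensors.
\end{remark}

\section{Size estimates}\label{sec:size}

Let $A_0=I$ and $A_1=kI$ with $k>1$. The leading far field terms for $d$ independent applied fields determine the matrix $T=|D|\,m(D)$, but not the two factors separately. Capdeboscq and Vogelius \cite{CV03} used \eqref{eq:HS} to estimate the volume from such data. We can now say exactly which volumes are possible.

\begin{corollary}\label{co:size}
Let $T$ be symmetric and positive definite, with largest eigenvalue $t_{\max}$, and let $v>0$. There is a set $D\in\cD$ with $|D|=v$ and $|D|\,m(D)=T$ if and only if
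\begin{equation}\label{eq:size}
\max\Big\{t_{\max},\ \frac{\tr T}{d-1+1/k}\Big\}<v\le\frac{d-1+k}{\tr T^{-1}}.
\end{equation}
For every such $v$, the set can be chosen star-shaped with real analytic boundary.
\end{corollary}

\begin{proof}
Condition \eqref{eq:size} is \eqref{eq:answer} for $m=T/v$. We apply Theorem \ref{th:main} and Remark \ref{re:iso}, and dilate the resulting domain to volume $v$.
\end{proof}

Thus the prior information that an inclusion is smooth, simply connected or even star-shaped does not exclude a single value of its volume.

\section*{Conclusion}
For ordered conductivities we have described the set of polarization tensors completely. It is the union of the interior and the lower face of the Hashin--Shtrikman region, and all of it is produced by the explicit star-shaped domains \eqref{eq:shape}. For elasticity and higher order equations at finite contrast, smooth cells produce the whole relative interior of the corresponding convex set. An explicit description of that set, and the attainability of its boundary points, are not addressed here.

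\appendix
\section{Proof of Lemma \ref{le:ell}}

Let $\mathcal N$ be the convolution of $\chi_D$ with the fundamental solution of $\nabla\cdot A_0\nabla$. Then $\Gamma_0(\chi_Df)=(\nabla^2\mathcal N)f$. After the change of variables $x\mapsto A_0^{-1/2}x$ we may assume that $A_0=I$, so that $\mathcal N$ is the Newtonian potential.

Assertion (i) is the classical theorem that the Newtonian potential of an ellipsoid is a quadratic polynomial inside it, see \cite{DF,KM}. Assertions (ii) and (iii) are also known. The latter goes back to Dive and Nikliborc, see \cite{DF,KM,Liu}. We include short proofs that require no regularity of $\partial D$ and no condition on its complement. The argument for (iii) is related to the comparison of chords and second moments in \cite{Mor}. Below, $d\omega$ is the uniform probability measure on the unit sphere, and $\sigma_d$ is the area of that sphere.

\begin{proof}[Proof of {\rm(ii)}]
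By a rotation we may assume that $S=\diag(s_1,\dots,s_d)$, with $s_i>0$ and $\sum_is_i=1$. The function
\[
G(t)=\int\log\Big(\sum_je^{t_j}\omega_j^2\Big)d\omega-\sum_js_jt_j,\qquad t\in\R^d,
\]
does not change when the same number is added to all $t_j$. It satisfies
\[
G(t)\ge\sum_js_j\big(\max_it_i-t_j\big)+\int\log\omega_1^2\,d\omega,
\]
so it has a minimum point $t$. Let $E$ be the ellipsoid with semiaxes $e^{-t_j/2}$ along the coordinate axes. Since the Fourier transform of the indicator of a ball is radial, $S_0(E)$ is diagonal with entries
\[
\int\frac{e^{t_i}\omega_i^2}{\sum_je^{t_j}\omega_j^2}\,d\omega=\partial_iG(t)+s_i=s_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Place the centroid of $D$ at the origin. Since $D$ is connected,
\[
\nabla\mathcal N(x)=\frac1{\sigma_d}\int_D\frac{x-y}{|x-y|^d}\,dy=Sx+b\qquad\text{in }D,
\]
where $\tr S=1$. Define
\[
Q=\Big(\int_Dx\otimes x\,dx\Big)^{-1},\qquad\kappa(z)=\frac{Qz\cdot z}{\sigma_d|z|^d},\qquad E_x=\{y:Qy\cdot y<Qx\cdot x\}.
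\]
Symmetrizing in $x$ and $y$, we find
\begin{equation}\label{eq:A1}
1=\int_DQx\cdot\nabla\mathcal N\,dx=\frac12\int_D\int_D\kappa(x-y)\,dy\,dx=\int_D\int_{D\cap E_x}\kappa(x-y)\,dy\,dx.
\end{equation}
For $r>0$, the point $y=x-r\omega$ lies in $E_x$ if and only if $r<2(Qx\cdot\omega)/(Q\omega\cdot\omega)$. Polar coordinates centered at $x$ therefore give
\[
\int_{E_x}\kappa(x-y)\,dy=\int\frac{(Qx\cdot\omega)^2}{Q\omega\cdot\omega}\,d\omega.
\]
Since $\int_D(Qx\cdot\omega)^2dx=Q\omega\cdot\omega$, the integral of this expression over $D$ also equals one. Comparing with \eqref{eq:A1} and using $\kappa>0$, we conclude that $|E_x\setminus D|=0$ for almost every $x\in D$. Hence $D$ coincides almost everywhere with $\{Qy\cdot y<c\}$, where $c$ is the essential supremum of $Qx\cdot x$ on $D$.
\end{proof}

\end{document}
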